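\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\HF}{HF_*}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\inte}{int}

\title[Floer homology of finite type diffeomorphisms]
{A short computation of the Floer homology \\ of finite type diffeomorphisms}
\author{Claude}
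\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gautschi determined the symplectic Floer homology, as a module, of every
mapping class of a closed surface of genus at least two that has no
pseudo-Anosov component. We give a short proof of his theorem. The Floer
connecting orbits are located by applying Stokes' theorem once, on the
universal cover, to a degenerate invariant two-form. Monotonicity follows from
Poincar\'e duality on the mapping torus, and the comparison with Morse theory
from a Fourier estimate in the unit disk.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Floer homology of area preserving
diffeomorphisms of a closed connected oriented surface $\Sigma$ of genus
$\geq2$. Seidel computed it for Dehn twists in \cite{S1}. In \cite{S2} he showed
that for monotone diffeomorphisms it is a module over $H^*(\Sigma;\Z_2)$ which
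depends only on the mapping class. Gautschi \cite{G} found this module for all
classes without pseudo-Anosov components. Cotton-Clay \cite{C} then treated the
remaining classes. For reducible maps he builds on Gautschi's neck stretching
argument and on the Nielsen theory of Jiang and Guo \cite{JG}.

A class without pseudo-Anosov components contains a diffeomorphism $\phi$ of
finite type. Such a map is periodic outside a union $N$ of annuli and has a
standard form on $N$; see Definition~\ref{def:ftype}. Let $\Sigma_0$ consist of
those components of $\Sigma\setminus\inte N$ that $\phi$ fixes pointwise. Its
boundary splits as $\p_+\Sigma_0\cup\p_-\Sigma_0$, according to whether the
adjacent twist is positive (right-handed) or negative. We write $\Lambda$ for
the Lefschetz number.

\begin{theorem}[Gautschi {\cite[Theorem 1]{G}}]\label{thm:main}
Every diffeomorphism $\phi$ of finite type preserves an area form for which it
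is monotone, and
$$
\HF(\phi)\cong H_*(\Sigma_0,\p_+\Sigma_0;\Z_2)\oplus
\Z_2^{\Lambda(\phi|\Sigma\setminus\Sigma_0)}
$$
as modules over $H^*(\Sigma;\Z_2)$. The first summand carries the cap product.
On the second, the unit acts as the identity and all classes of positive degree
act as zero.
\end{theorem}

The main step of our proof is the following. After a small perturbation of
$\phi$, there is still an invariant function $\rho\geq0$ whose zero set is
$\Sigma_0$. For every connecting orbit $u$, Stokes' theorem on the universal
cover gives
\begin{equation}\label{eq:key}
\int_\R\int_0^1\rho(u)\,|\p_su|^2\,\de t\,\de s=0.
\end{equation}
So $u$ is constant or lies in $\Sigma_0$. This one identity splits the Floer
complex, confines the orbits, and determines the action on the second summand.
It takes the place of both the neck stretching and the study of the periods of
the action form in \cite{G}.

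The other steps become shorter as well. The fixed point classes are read off
from an action on a tree, without an induction over intersection points.
Monotonicity is proved for all signs of the twists at once, without constructing
cycles in the mapping torus. Finally, we prove directly that the orbits in
$\Sigma_0$ are gradient lines, where \cite{G} quotes \cite[Theorem 7.3]{SZ}. No
result of \cite{G}, \cite{C} or \cite{JG} is used. From Floer theory we need
only the foundations recalled in Section~\ref{se:floer}.

Section~\ref{se:diff} treats fixed point classes and monotonicity, with one
lemma postponed to Appendix~\ref{ap:dehn}. Section~\ref{se:orbits} proves
\eqref{eq:key}, and Section~\ref{se:main} completes the proof of the theorem.

Several ideas are borrowed. The overall plan, namely to perturb by a Morse
function on $\Sigma_0$, confine the orbits and compare with Morse theory, is
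that of \cite{S1} and \cite{G}. Proposition~\ref{prop:fclass} goes back to
\cite{JG}, and the tree used to prove it is the familiar Bass--Serre tree. In
Proposition~\ref{prop:monotone}, the passage to an iterate and the use of a
vector field to compute the Euler class follow \cite{G}. Treating the zero
Fourier mode separately, as in Lemma~\ref{le:gradient}, is a device found in
\cite{SZ}. The predecessors of \eqref{eq:key} are discussed at the end of
Section~\ref{se:orbits}.

\section{Floer homology and Morse homology}\label{se:floer}

We collect the standard facts that are used below, with the sign conventions of
\cite{G}. Let $\phi$ preserve an area form $\omega$ on $\Sigma$. On the mapping
torus
$$
T_\phi=\R\times\Sigma/(t+1,x)\sim(t,\phi(x)),
$$
$\omega$ induces a closed 2-form $\omega_\phi$. Let $c_\phi\in H^2(T_\phi;\R)$
be the Euler class of the tangent bundle along the fibers. One calls $\phi$
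{\bf monotone} if
$[\omega_\phi]=(\area_\omega(\Sigma)/\chi(\Sigma))\,c_\phi$. The next three
items summarize what we need from \cite{S2}; see \cite{Sa} for the underlying
analysis.

\smallskip\noindent
(Invariance) A monotone $\phi$ has a $\Z_2$-graded Floer homology $\HF(\phi)$,
which is a module over $H^*(\Sigma;\Z_2)$. If $\psi$ is Hamiltonian, then
$\phi\circ\psi$ is monotone and has an isomorphic module.

\smallskip\noindent
(Floer complex) Let $\Phi$ preserve $\omega$ and have non-degenerate fixed
points. Let $J=(J_t)_{t\in\R}$ be a path of $\omega$-compatible complex
structures with $J_{t+1}=\Phi^*J_t$. For $y^\pm\in\fix(\Phi)$, the space
$\M(y^-,y^+)$ of {\bf connecting orbits} consists of the finite energy solutions
$u:\R^2\to\Sigma$ of
\begin{equation}\label{eq:floer}
u(s,t)=\Phi(u(s,t+1)),\quad \p_su+J_t(u)\p_tu=0,\quad
\lim_{s\to\pm\infty}u(s,t)=y^\pm.
\end{equation}
The convergence is exponential, with all derivatives, uniformly for
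$t\in[0,1]$. An orbit is regular if the linearization of \eqref{eq:floer} is
onto. Constant orbits are regular and have index $0$. Suppose that $\Phi$ is
monotone and all orbits are regular. Then $\HF(\Phi)$ is the homology of
$\Z_2^{\fix(\Phi)}$, where the coefficient of $y^+$ in $\p y^-$ counts the orbits
of index $1$ in $\M(y^-,y^+)$ up to translation. A generator $y$ is even if
$\det(\id-\de\Phi_y)>0$, and odd otherwise.

\smallskip\noindent
(Module structure) Represent $H^*(\Sigma;\Z_2)$ by the Morse cochains of a
generic function $b$ and metric on $\Sigma$. For a critical point $x$ of index
$k$, the coefficient of $y^+$ in $x\cdot y^-$ counts the orbits
$u\in\M(y^-,y^+)$ of index $k$ for which $u(0,0)$ lies in the unstable manifold
$W^u(\nabla b,x)$.

\smallskip
We also use the classical finite dimensional counterpart of these
constructions; see \cite{Sc} for relative Morse homology and \cite{V} for
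products.

\smallskip\noindent
(Morse complex) Let $S\subset\Sigma$ be a compact subsurface with
$\p S=\p_+S\sqcup\p_-S$. Let $H:S\to[-1,1]$ be a Morse function with
$H^{-1}(\pm1)=\p_\pm S$, without critical points on $\p S$, and with Morse--Smale
gradient. In the last two items, replace $\fix(\Phi)$ by $\crit(H)$ and
connecting orbits by the flow lines of $\nabla H$ in $S$, a line from $y^-$ to
$y^+$ having index $\ind_H(y^+)-\ind_H(y^-)$. The resulting module is
$H_*(S,\p_+S;\Z_2)$ with the cap product. A critical point $y$ has degree
$2-\ind_H(y)$.

\section{Diffeomorphisms of finite type}\label{se:diff}

Throughout, $S^1=\R/\Z$, coordinates $(q,p)\in[0,1]\times S^1$ on an annulus are
positively oriented, and $\pi:\tilde\Sigma\to\Sigma$ is the universal cover.

\begin{definition}[Gautschi]\label{def:ftype}
An orientation preserving diffeomorphism $\phi$ of $\Sigma$ has {\bf finite
type} if it preserves a finite union $N$ of disjoint closed non-contractible
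annuli with the following properties.
\begin{enumerate}
\item Some iterate $\phi^\ell$, $\ell>0$, is the identity outside $N$.
\item On each component of $N$, the first return map is in suitable coordinates
a {\bf twist} $(q,p)\mapsto(q,p-f(q))$ or a {\bf flip-twist}
$(q,p)\mapsto(1-q,-p-f(q))$, with $f$ smooth and strictly monotone. A twist is
positive if $f$ increases and negative if $f$ decreases.
\item If $\phi$ maps a component to itself by a twist, then $0\leq f\leq1$.
\item Distinct homotopic components carry twists of the same sign.
\end{enumerate}
\end{definition}

\begin{convention}
We fix such a $\phi$ and put $\tau:=\phi^\ell$. The components of
$\Sigma\setminus\inte N$ are called {\bf pieces}. No piece is a disk, so each is
an annulus or has negative Euler characteristic. Pieces of the second kind are
called {\bf blocks}. Removing the interiors of the blocks leaves disjoint
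annuli, the {\bf necks}. Each neck is a chain of components of $N$ joined by
annular pieces.
\end{convention}

The square of a flip-twist is the twist with the strictly monotone function
$f(1-q)-f(q)$. Hence $\tau$ is a twist on every component of $N$, and the
components of $\fix(\tau)$ are the pieces together with finitely many circles in
$\inte N$. By (4), the twists within one neck have the same sign. We join their
coordinates across the annular pieces, on which $\tau=\id$. This gives
coordinates on each neck in which
\begin{equation}\label{eq:neck}
\tau(q,p)=(q,p-F(q)),\qquad F\text{ monotone},\quad F(0)\neq F(1).
\end{equation}
Since all boundary circles are non-contractible, the components of the preimage
under $\pi$ of a piece or a neck are simply connected.

\begin{prop}[Fixed point classes]\label{prop:fclass}
Let $\tilde\phi$ be a lift of $\phi$ to $\tilde\Sigma$ which has a fixed point.
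Then $\fix(\tilde\phi)$ is either a component of $\pi^{-1}(\Sigma_0)$, or a
single point at which $\det(\id-\de\tilde\phi)>0$.
\end{prop}

\begin{proof}
The set $\fix(\tilde\phi)$ is contained in $\fix(\tilde\phi^\ell)$, which is
connected by Lemma~\ref{le:tree}. It therefore lies in one component $R$ of the
preimage of one component $P$ of $\fix(\tau)$, and $\tilde\phi(R)=R$.

Suppose that $P$ is a circle in $\inte N$. By (3), $\phi$ is a flip-twist on the
annulus containing $P$. On the lifted annulus containing $R$ we have
$\tilde\phi(q,p)=(1-q,n-p-f(q))$ for some $n\in\Z$. This map of $[0,1]\times\R$
has exactly one fixed point, and there $\det(\id-\de\tilde\phi)=4$.

Suppose that $P$ is a piece. As $\phi|P$ has finite order, it preserves a
Riemannian metric, and its differential at a fixed point is a rotation. If one
such rotation is trivial, which is automatic at a boundary point, then the
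isometry $\tilde\phi|R$ is the identity. In that case $P\subset\Sigma_0$ and
$\fix(\tilde\phi)=R$. Otherwise all fixed points are interior and satisfy
$\det(\id-\de\tilde\phi)>0$. By uniformization, $\inte R$ is conformally a disk
or a plane. A non-trivial holomorphic automorphism of either has at most one
fixed point.
\end{proof}

\begin{prop}[Monotonicity]\label{prop:monotone}
There is a $\phi$-invariant area form $\omega$ with $[\omega_\phi]=-c_\phi$. For
this form, $\phi$ is monotone.
\end{prop}

\begin{proof}
The second statement follows from the first, since restriction to a fiber gives
$\area_\omega(\Sigma)=-\chi(\Sigma)$.

\smallskip\noindent{\it Step 1. The statement for $\tau$.}
For a block $P$, let $w_P:\Sigma\to[0,1]$ be the continuous function which is
$1$ on $P$, is $0$ on the other blocks, and is an affine function of $F$ on each
neck. It exists and is unique by \eqref{eq:neck}. Extend the forms
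$\de q\wedge\de p$ on the necks to an area form on $\Sigma$, and rescale so that
the total area is less than $1$. By adding non-negative forms supported in the
interiors of the blocks, we obtain a $\tau$-invariant area form $\omega$ with
\begin{equation}\label{eq:area}
\int_\Sigma w_P\,\omega=-\chi(P)\quad\text{for every block }P.
\end{equation}

Let $\alpha$ be a closed 1-form on $T_\tau$, and let $\theta$ be its restriction
to $\{0\}\times\Sigma$. After adding an exact form to $\alpha$, we may assume
that on each neck $\theta$ is a constant multiple of $\de p$. The function
$h(x):=\int_{[0,1]\times\{x\}}\alpha$ satisfies $\de h=\tau^*\theta-\theta$.
Thus $h$ has a constant value $h_P$ on each block $P$, and by \eqref{eq:neck} it
is an affine function of $F$ on each neck. Consequently $h=\sum_Ph_Pw_P$, and
\eqref{eq:area} gives
$$
\int_{T_\tau}\alpha\wedge\omega_\tau=\int_\Sigma h\,\omega=-\sum_Ph_P\,\chi(P).
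$$

Now choose a vector field on $\Sigma$ that equals $\p/\p p$ on the necks and has
non-degenerate zeros. It is $\tau$-invariant, so it defines a section of the
tangent bundle along the fibers of $T_\tau$. Hence $c_\tau$ is Poincar\'e dual
to the sum of the circles $S^1\times\{x\}$ over the zeros $x$, weighted by their
indices. The integral of $\alpha$ over such a circle is $h(x)$. By the
Poincar\'e--Hopf theorem on each block,
$$
\langle[\alpha]\cup c_\tau,[T_\tau]\rangle=\sum_Ph_P\,\chi(P).
$$
So $[\omega_\tau]+c_\tau$ pairs trivially with $H^1(T_\tau;\R)$. It vanishes by
Poincar\'e duality.

\smallskip\noindent{\it Step 2. Averaging.}
The diffeomorphism $(t,x)\mapsto(t,\phi(x))$ of $T_\tau$ preserves $c_\tau$ and
pulls $\omega_\tau$ back to $(\phi^*\omega)_\tau$. The equation
$[\omega_\tau]=-c_\tau$ therefore persists when $\omega$ is replaced by the
$\phi$-invariant area form $\frac1\ell\sum_{i=1}^{\ell}(\phi^i)^*\omega$. The
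finite covering $T_\tau\to T_\phi$, $(t,x)\mapsto(\ell t,x)$, then pulls
$[\omega_\phi]+c_\phi$ back to zero. Since finite coverings induce injections on
real cohomology, $[\omega_\phi]+c_\phi=0$.
\end{proof}

\section{Connecting orbits}\label{se:orbits}

In this section $\Phi$ is any $\omega$-preserving diffeomorphism with
non-degenerate fixed points, and $J$ is any path as in Section~\ref{se:floer}.
Let $\rho:\Sigma\to[0,\infty)$ be smooth. We make two assumptions.

\smallskip\noindent
(H1) $\rho\circ\Phi=\rho$.

\smallskip\noindent
(H2) If a lift $\tilde\Phi$ of $\Phi$ has fixed points, they all lie in a closed
$\tilde\Phi$-invariant set $K\subset\tilde\Sigma$ which is either a point, or a
connected and simply connected subsurface on which $\rho\circ\pi=0$.

\begin{prop}[Connecting orbits]\label{prop:orbits}
Every connecting orbit is constant or has its image in $\rho^{-1}(0)$.
\end{prop}

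\begin{proof}
Lift $u\in\M(y^-,y^+)$ to $\tilde u:\R^2\to\tilde\Sigma$. By uniqueness of
lifts, there is a lift $\tilde\Phi$ with
$\tilde u(s,t)=\tilde\Phi(\tilde u(s,t+1))$ for all $s,t$. The limits
$\tilde y^\pm$ of $\tilde u$ are fixed by $\tilde\Phi$, so they lie in the set
$K$ of (H2).

The form $\eta:=\pi^*(\rho\,\omega)$ has a primitive $\lambda$ on the plane
$\tilde\Sigma$. The restriction of $\lambda$ to $K$ is closed, hence exact.
Subtracting an exact form, we arrange that this restriction is zero. By (H1),
$\tilde\Phi^*\lambda-\lambda$ is closed, so it equals $\de G$ for a function $G$
on $\tilde\Sigma$. Because $K$ is invariant and connected, $G$ is constant on
$K$. Stokes' theorem gives
$$
\int_{[-r,r]\times[0,1]}\tilde u^*\eta
=G(\tilde u(r,1))-G(\tilde u(-r,1))
+\int_{\{r\}\times[0,1]}\tilde u^*\lambda
-\int_{\{-r\}\times[0,1]}\tilde u^*\lambda.
$$
As $r\to\infty$, the right hand side tends to $G(\tilde y^+)-G(\tilde y^-)=0$.
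By \eqref{eq:floer},
$$
\tilde u^*\eta=\rho(u)\,\omega(\p_su,J_t\p_su)\,\de s\wedge\de t.
$$
This proves \eqref{eq:key}. The integrand is non-negative, so
$\rho(u)\,\p_su=0$ on $\R\times[0,1]$, and by periodicity and (H1) on all of
$\R^2$. It follows that $\p_s(\rho(u)^2)=0$, so $\rho(u)\equiv\rho(y^-)$. If
this constant is zero, $u$ lies in $\rho^{-1}(0)$. If not, $\p_su\equiv0$ and
$u\equiv y^-$.
\end{proof}

\begin{remark}
That one may change the area form while keeping $J$ is Gautschi's observation
\cite[Section 4]{G}. He inflates $\omega$ on a collar where $J$ is standard, and
compares a length estimate with the action. The form $\rho\,\omega$ can be seen
as the derivative of such an inflation. Related positivity arguments are the
local energy inequality of Hutchings and Sullivan \cite[Lemma 3.11]{HS}, from
which Yao and Zhao \cite{YZ} derive a no-crossing lemma for positive Dehn
twists, and the integrated maximum principle \cite[Lemma 7.2]{AS}, applied to
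Dehn twists in higher dimensions in \cite{JYZ}. Those arguments cut the curve
along a hypersurface. Here no cutting is needed, and there is no condition on
$J$.
\end{remark}

\section{Computation of the Floer homology}\label{se:main}

We return to the finite type diffeomorphism $\phi$ and fix $\omega$ as in
Proposition~\ref{prop:monotone}. Put $Z:=\fix(\phi)\setminus\Sigma_0$. By
Proposition~\ref{prop:fclass}, $\det(\id-\de\phi_y)>0$ for all $y\in Z$.

\smallskip\noindent
(Hamiltonian perturbation)
A component of $N$ which meets $\Sigma_0$ has a pointwise fixed boundary circle.
So $\phi$ maps it to itself by a twist, and Definition~\ref{def:ftype}(3)
applies. Replacing $(q,p)$ by $(1-q,-p)$ if necessary, we find for each circle
of $\p_\pm\Sigma_0$ an outer collar $\{0\leq q<\frac12\}\subset N$ on which
$$
\phi(q,p)=(q,p\mp k(q)),\qquad k(0)=0,\quad 0<k<1\text{ on }(0,\tfrac12].
$$
These collars are disjoint. Their union $U$ does not meet $Z$. Choose a smooth
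function $H:\Sigma\to\R$ such that
\begin{itemize}
\item $H|\Sigma_0$ is a Morse function with values in $[-1,1]$, equal to $\pm1$
exactly on $\p_\pm\Sigma_0$;
\item on each collar of $\p_\pm\Sigma_0$, $H$ depends only on $q$, vanishes for
$q\geq\frac14$, and satisfies $\pm H'(0)>0$;
\item $H=0$ outside $\Sigma_0\cup U$.
\end{itemize}
Define $X$ by $\omega(X,\cdot)=\de H$ and let $\psi_t$ be its flow. The flow
preserves $\Sigma_0$ and every circle $\{q=\text{const}\}$ in $U$. For small
$\e>0$ we set
$$
\Phi:=\phi\circ\psi_\e.
$$

\smallskip\noindent
(Fixed points)
On a collar, $\Phi(q,p)=(q,p\mp k(q)-\delta(q,p))$, where $\delta=O(\e)$ has the
sign of $H'(q)$. Choose $q_0>0$ with $\pm H'>0$ on $[0,q_0]$. For $q\leq q_0$
the two displacements have the same direction and $\delta\neq0$. For $q\geq q_0$
the function $k$ is bounded away from $0$. Since $k$ is also bounded away from
$1$, $\Phi$ has no fixed point in $U$ if $\e$ is small.

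On $\Sigma_0$ we have $\Phi=\psi_\e$. The periods of the non-constant closed
orbits of a smooth vector field on a closed manifold have a positive lower bound
\cite{Y}. Outside $\Sigma_0\cup U$ we have $\Phi=\phi$. Hence, for small $\e$,
$$
\fix(\Phi)=\crit(H|\Sigma_0)\sqcup Z.
$$
At $y\in\crit(H|\Sigma_0)$, the number
$\det(\id-\de\Phi_y)=\e^2\det(\de X_y)+O(\e^3)$ has sign $(-1)^{\ind_H(y)}$. So
all fixed points are non-degenerate, the critical points are graded by the
parity of their Morse index, and the points of $Z$ are even. Note that $X$
vanishes on $\fix(\Phi)$.

\begin{lemma}\label{le:split}
For any $J$, a connecting orbit of $\Phi$ either lies in $\Sigma_0$ or is
constant at a point of $Z$.
\end{lemma}

\begin{proof}
Choose a smooth $\rho\geq0$ with zero set $\Sigma_0$ which depends only on $q$
in each collar and equals $1$ outside $\Sigma_0\cup U$. It satisfies (H1). Any
lift of $\Phi$ has the form $\tilde\Phi=\tilde\phi\circ\tilde\psi_\e$, where
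$\tilde\phi$ lifts $\phi$ and $\tilde\psi_t$ is the flow of the lift of $X$.
Since $X$ vanishes on $\fix(\Phi)$, we have
$\fix(\tilde\Phi)\subset K:=\fix(\tilde\phi)$. Suppose that
$\fix(\tilde\Phi)\neq\emptyset$. By Proposition~\ref{prop:fclass}, $K$ is either
a point, which $\tilde\Phi$ then fixes, or a component of $\pi^{-1}(\Sigma_0)$,
which both $\tilde\phi$ and $\tilde\psi_\e$ preserve. Thus (H2) holds and
Proposition~\ref{prop:orbits} applies.
\end{proof}

\noindent
(Complex structures)
Choose a metric on $\Sigma$ for which the gradient of $H|\Sigma_0$ is
Morse--Smale, and let $j$ be its complex structure. A conformal change only
reparametrizes gradient lines, so we may take the metric to be
$\omega(\cdot,j\cdot)$. Then $\nabla H=jX$. These choices do not depend on $\e$.

On $\Sigma_0$ put $J_t:=\psi_{\e t}^*j$, so that $J_{t+1}=\Phi^*J_t$ there.
Paths with this periodicity are the sections of a bundle over $T_\Phi$ with
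contractible fiber, so $J$ extends to $\Sigma$. The substitution
$v(s,t):=\psi_{\e t}(u(s,t))$ identifies the connecting orbits in $\Sigma_0$
with the solutions $v:\R\times S^1\to\Sigma_0$ of
\begin{equation}\label{eq:ham}
\p_sv+j(v)\,\p_tv=\e\,\nabla H(v)
\end{equation}
that converge exponentially to critical points $y^\pm$. It also identifies the
linearized operators, and $v(0,0)=u(0,0)$.

\begin{lemma}\label{le:gradient}
If $\e$ is small, every such $v$ is independent of $t$ and is regular of index
$\ind_H(y^+)-\ind_H(y^-)$.
\end{lemma}

\begin{proof}
Identify the universal cover of $(\Sigma,j)$ with the unit disk $\D\subset\C$,
and let $Y:\D\to\C$ be the lift of $\nabla H$. We claim that its Euclidean
derivative is bounded. A deck transformation
$\gamma(z)=e^{i\vartheta}(z-a)/(1-\bar az)$ satisfies
$Y(\gamma(z))=\gamma'(z)Y(z)$. Differentiating, we get
$$
|\de Y(\gamma(z))|\leq|\de Y(z)|+\Big|\frac{\gamma''(z)}{\gamma'(z)}\Big|\,|Y(z)|
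\leq|\de Y(z)|+\frac{2\,|Y(z)|}{1-|z|}.
$$
Letting $z$ range over a compact fundamental domain shows that
$C:=\sup_\D|\de Y|$ is finite. We require $\e C<2\pi$.

Consider $L:=\p_s+i\p_t$ on functions $\R\times S^1\to\C$ with mean zero on
every circle $\{s\}\times S^1$. Under the Fourier transform, $L$ becomes
multiplication by $i\sigma-2\pi n$, where $\sigma\in\R$ and
$n\in\Z\setminus\{0\}$. On functions of mean zero, $L:W^{1,2}\to L^2$ is
therefore an isomorphism, and
\begin{equation}\label{eq:fourier}
2\pi\,\|\xi\|_{L^2}\leq\|L\xi\|_{L^2}.
\end{equation}

The loops $v(s,\cdot)$ are contractible. So $v$ lifts to a map
$\R\times S^1\to\D$, again denoted by $v$, with $Lv=\e Y(v)$. The function
$\xi=\p_tv$ lies in $W^{1,2}$, has mean zero, and satisfies
$L\xi=\e\,\de Y(v)\xi$. By \eqref{eq:fourier},
$2\pi\|\xi\|_{L^2}\leq\e C\|\xi\|_{L^2}$. Hence $\xi=0$, and $v$ is a flow line
of $\e\nabla H$.

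The linearized operator $L-\e\,\de Y(v(s))$ now respects the splitting into
functions of mean zero and functions independent of $t$. On the first summand it
is invertible, by \eqref{eq:fourier} and a Neumann series. On the second it is
the linearized gradient flow equation. This has the stated index, and it is onto
by the Morse--Smale condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:monotone} and invariance, $\phi$ and $\Phi$ are
monotone and $\HF(\phi)\cong\HF(\Phi)$. By Lemmas~\ref{le:split} and
\ref{le:gradient}, the connecting orbits of $\Phi$ are the constants at the
points of $Z$ and the orbits corresponding to the flow lines of $\e\nabla H$
between critical points within $\Sigma_0$. All of them are regular. The
correspondence preserves the index and the value at the origin.

The Floer complex, together with the action of the Morse cochains of $b$, is
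therefore a direct sum. One summand is the Morse complex of $H|\Sigma_0$, which
yields $H_*(\Sigma_0,\p_+\Sigma_0;\Z_2)$ with the cap product. The other is
$\Z_2^Z$. Only orbits of index $0$ contribute to it, so the differential and all
cochains of positive degree act on it as zero. The unit is represented by the
sum of the critical points of $b$ of index $0$. For generic $b$, each $y\in Z$
lies in the unstable manifold of exactly one of them. So the unit acts as the
identity.

It remains to count $Z$. The set $\Sigma\setminus\Sigma_0$ is the interior of a
compact surface $W$, which is preserved by $\phi$ and by $\psi_t$. The fixed
points of $\Phi|W$ are the points of $Z$. They are interior and have fixed point
index $+1$. The Lefschetz--Hopf formula gives
$$
\#Z=\Lambda(\Phi|W)=\Lambda(\phi|W)=\Lambda(\phi|\Sigma\setminus\Sigma_0),
$$
which completes the proof.
\end{proof}

\appendix

\section{Lifts of products of disjoint Dehn twists}\label{ap:dehn}

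We prove the lemma used for Proposition~\ref{prop:fclass}. Recall that $\tau$ is
the identity on the blocks and has the form \eqref{eq:neck} on the necks.

\begin{lemma}\label{le:tree}
The fixed point set of any lift $\tilde\tau$ of $\tau$ to $\tilde\Sigma$ is
empty or connected.
\end{lemma}

\begin{proof}
Call the components of the preimages of blocks and necks {\bf tiles}. Adjacent
tiles meet in a properly embedded line; one of them covers a block and the other
a neck. Each such line separates the plane $\tilde\Sigma$. So the tiles and the
lines are the vertices and edges of a tree, on which $\tilde\tau$ acts. Since
$\tilde\tau$ respects the two kinds of tiles, it preserves every tile that
contains a fixed point.

Let $x,y\in\fix(\tilde\tau)$, and let $R_0,\dots,R_m$ be the reduced path in the
tree from a tile containing $x$ to a tile containing $y$. Then $\tilde\tau$
preserves every $R_i$ and every line $R_{i-1}\cap R_i$.

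If $R_i$ covers a block $P$, then $\tilde\tau|R_i$ is a deck transformation of
the universal cover $R_i\to P$. It fixes $x$ or $y$, or else it preserves two
distinct boundary lines. Give $P$ a hyperbolic metric with geodesic boundary. A
non-trivial deck transformation then has no fixed point and preserves only one
geodesic, its axis. Hence $\tilde\tau|R_i=\id$.

If $R_i$ covers a neck, then $\tilde\tau(q,p)=(q,p-F(q)+n)$ on
$R_i=[0,1]\times\R$, for some $n\in\Z$. The fixed point set of this map is
$F^{-1}(n)\times\R$, which is connected because $F$ is monotone.

Thus each set $\fix(\tilde\tau)\cap R_i$ is connected. Consecutive sets
intersect, since one of any two adjacent tiles in the path is fixed pointwise.
Their union is a connected subset of $\fix(\tilde\tau)$ containing $x$ and $y$.
\end{proof}

\end{document}
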